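\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\eps{\epsilon}\def\1{\mathbf 1}
\def\Ac{\mathcal A}\def\Bc{\mathcal B}\def\Cc{\mathcal C}\def\Gc{\mathcal G}
\def\Hc{\mathcal H}\def\Lc{\mathcal L}\def\Oc{\mathcal O}\def\Pc{\mathcal P}
\def\Rc{\mathcal R}\def\Tc{\mathcal T}
\def\cbf{\mathbf c}\def\ybf{\mathbf y}\def\Mb{\mathbf M}\def\Lb{\mathbf L}
\def\Vs{\mathsf V}\def\ds{\mathsf d}\def\sk{\mathsf s}\def\T{^{\rm T}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\osc}{osc}
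\DeclareMathOperator{\inte}{int}

\title{Small transaction costs with several assets:\\ the sharp rate and the next term of the expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study infinite horizon consumption and investment with $d$ risky assets, price dependent coefficients, a general utility, and proportional transaction costs of size $\eps^3$. Possama\"i, Soner and Touzi obtained the expansion $v^\eps=v-\eps^2u+o(\eps^2)$ conditionally on an a priori bound, a comparison principle, and smooth dependence of a corrector on its parameters. We prove this expansion under assumptions on the market and the utility alone. When the corrector equation is uniformly elliptic, we show that the error is $O(\eps^3)$, that this order is optimal, and we identify the coefficient of $\eps^3$. It is explicit for symmetric costs, and when all trades go through cash. The main tool is a $C^{1,1}$ estimate for an ergodic singular control problem, jointly in the state and the data, which requires no regularity of the free boundary.
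\end{abstract}

\section{Introduction}

This paper is about the utility lost to small proportional transaction costs in Merton's problem with several risky assets. The model goes back to Magill \& Constantinides \cite{mc} and Davis \& Norman \cite{dn}. As in \cite{pst}, the size of the costs is $\eps^3$, and the values with and without costs are $v^\eps$ and $v$.

With one stock and constant coefficients, the picture is complete for power and logarithmic utilities. Shreve \& Soner \cite{ss} found that the loss is of order $\eps^2$. Jane\v cek \& Shreve \cite{js} computed its coefficient with an error $O(\eps^3)$, and expansions to all orders are given in \cite{gms,choi}. For one stock with general coefficients and utility, Soner \& Touzi \cite{st} obtained the leading term by homogenization.

With several stocks, the no-transaction region is not explicit and much less is known. Bichuch \& Shreve \cite{bs} treat two correlated futures, and Bouchard \& Muhle-Karbe \cite{bm} bound the order of the loss in general models. Cai, Rosenbaum \& Tankov \cite{crt} give leading order lower bounds for a related tracking problem. For a long-run problem with exponential utility, see \cite{cdjq} for an expansion in the correlation and \cite{cq} for the regularity of the free boundary. The closest result to ours is the main theorem of Possama\"i, Soner \& Touzi \cite{pst}, which gives $v^\eps=v-\eps^2u+o(\eps^2)$ in any dimension. Besides conditions on the Merton solution, it assumes that
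\begin{itemize}\itemsep0pt
\item $(v-v^\eps)/\eps^2$ is locally bounded;
\item the equation for $u$ satisfies comparison in a class defined by that bound;
\item the first corrector is $C^2$ in its parameters, and its no-transaction region is continuous in them.
\end{itemize}
The first and third hypotheses are checked there only for constant coefficients and power utility, and no rate is obtained.

We remove these three hypotheses. For the leading term we also remove the ellipticity and sign conditions that \cite{pst} imposes on the Merton portfolio $\ybf$. Under ellipticity we prove
$$
v^\eps=v-\eps^2u-\eps^3\big(u_1+v_z\,\delta_\Cc(y-\ybf)\big)+o(\eps^3),
$$
where $\delta_\Cc(y-\ybf)$ is the cost of moving the initial position to the Merton portfolio, and $u_1$ is computed from the first corrector. For symmetric costs, $u_1=0$. We also construct strategies which are optimal up to $o(\eps^3)$. To our knowledge, neither the rate nor the coefficient was known for a general number of correlated assets, even in the Black--Scholes model with power utility. In exchange, we ask for more smoothness and uniformity of the data than \cite{pst} does.

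The main difficulty is the dependence of the corrector on its data. We use the vanishing discount approximation of \cite{mrt,hynd1} and the penalty method of Evans \cite{evans}. The new point is a Bernstein estimate for a Schur complement of the joint Hessian in the state and the data, in which the singular terms of the penalty have a favourable sign. We also obtain uniqueness of the convex corrector; the analogous question for strictly convex constraints is raised in \cite{hynd2}. The expansion is then derived from an exact formula for the loss, which splits it into displacement and trading costs in the spirit of \cite{js,rogers}. The last term is identified with occupation measures and linear programming, a method taken from \cite{ks,crt}.

Section \ref{s.setting} describes the model and Section \ref{s.main} states the results. The expansion is proved in Section \ref{s.conv}, using properties of the corrector which are established independently in Section \ref{s.cell}.

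\medskip
\noindent{\bf Notations:} $(e_1,\dots,e_d)$ is the canonical basis of $\R^d$, $e_0:=0$, $\1:=\sum_ie_i$, and $A:B:={\rm Tr}[A\T B]$. Open balls are denoted by $B_r(x)$, or $B_r$ when centred at the origin. The constant $C$ may change from line to line.

\section{The general setting}\label{s.setting}

\subsection{Consumption and investment with proportional costs}

The prices of the risky assets follow $dS^i/S^i=\mu^i(S)dt+(\sigma(S)dW)^i$, where $W$ is a $d$-dimensional Brownian motion, and the interest rate is $r(S)$. Account $0$ holds the amount $X$ in cash, and account $i$ holds the amount $Y^i$ in asset $i$. Between transfers,
$$
dX=(r(S)X-c)\,dt,\qquad dY^i=Y^i\,dS^i/S^i,
$$
where $c\ge0$ is the consumption rate. The permitted transfers are indexed by a set of pairs $k=(i,j)$, $0\le i\ne j\le d$. One unit of transfer $k$ adds $1$ to account $j$ and removes $1+\eps^3\lambda_k$ from account $i$, with $\lambda_k=\lambda^{i,j}>0$. We suppose that every account can be reached from every other by a chain of transfers. With $n_k:=e_i-e_j$, the polytope
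$$
\Cc:=\{p\in\R^d:\ n_k\cdot p\le\lambda_k\text{ for all }k\}
$$
is then bounded and contains $0$ in its interior. By linear programming duality, its support function is
\begin{equation}\label{delta}
\delta_\Cc(\xi)=\min\Big\{\sum_k\lambda_k\ell_k:\ \ell_k\ge0,\ \sum_k\ell_kn_k=\xi\Big\}.
\end{equation}

A strategy $\nu=(c,L)$ consists of a progressive consumption rate and of adapted, right-continuous, nondecreasing cumulated transfers $L^k$, with $L^k_{0-}=0$. It is admissible if at all times some transfer can make all accounts nonnegative. For a discount rate $\beta>0$ and an initial position $(s,x,y)$, set
$$
J(\nu):=\E\int_0^\infty e^{-\beta t}U(c_t)\,dt,\qquad v^\eps(s,x,y):=\sup_{\nu\text{ admissible}}J(\nu).
$$

\subsection{The Merton problem}

Write $z:=x+y\cdot\1$ and $Z:=X+Y\cdot\1$. Without costs, the value is a function $v(s,z)$. With $I:=(U')^{-1}$ and $\mathbf D_s:=(s^i\partial_{s^i})_i$, the optimal feedbacks $\cbf$ and $\ybf$ are given by
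\begin{equation}\label{merton}
\cbf=I(v_z),\qquad -v_{zz}\,\sigma\sigma\T\ybf=(\mu-r\1)v_z+\sigma\sigma\T\mathbf D_sv_z .
\end{equation}
Let $Z^*$ be the optimal wealth, let $\beta-\Ac$ be the generator of $(S,Z^*)$, and let
$$
\Rc h(s,z):=\E\int_0^\infty e^{-\beta t}h(S_t,Z_t^*)\,dt
$$
be its resolvent. We work with the scale-free variables
$$
\theta:=(\log s,\log z),\qquad \pi:=y/z,\qquad \pi^*(\theta):=\ybf/z,\qquad \Delta:=\pi-\pi^*,
$$
and we set
$$
m:=zv_z,\qquad G:=-\frac{zv_{zz}}{v_z}\,\sigma\sigma\T .
$$

\subsection{Formal asymptotics}

Between transfers, the volatility matrices of $\theta$ and $\Delta$ are
$$
\Sigma(\theta,\pi):=\begin{pmatrix}\sigma\\ \pi\T\sigma\end{pmatrix},\qquad
\Vs(\theta,\pi):=(\diag\pi-\pi\pi\T)\sigma-D_\theta\pi^*\,\Sigma .
$$
Put $A(\theta):=\Vs\Vs\T(\theta,\pi^*)$ and $f(\theta,\xi):=\frac12G(\theta)\xi\cdot\xi$. The ansatz of \cite{st,pst} is $v^\eps\approx v-\eps^2u-\eps^4m\,w(\theta,\Delta/\eps)$. For each $\theta$, it leads to the first corrector equation
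\begin{equation}\label{cell}
\max\Big\{a-f-\tfrac12A:D^2w,\ \max_k\,(n_k\cdot Dw-\lambda_k)\Big\}=0\quad\text{in }\R^d,
\end{equation}
for a function $w$ of $\xi$ and a number $a$, and then to the second corrector equation $\Ac u=ma$. In the notation of \cite{pst}, $A=\alpha\alpha\T/z^2$, and their function $a$ is our $ma$.

The next order involves the operator
\begin{equation}\label{P}
\Pc\varphi:=\tfrac12\big[(\xi\cdot D_\pi)(\Vs\Vs\T)\big]:D^2_\xi\varphi+\Sigma\Vs\T:D_\theta D_\xi\varphi+b\cdot D_\xi\varphi,
\qquad b:=\frac{\Ac(v_z\ybf)}{m},
\end{equation}
whose coefficients are evaluated at $\pi=\pi^*(\theta)$.

\section{The main results}\label{s.main}

\subsection{The first corrector equation}

We call $(A,f)$ \emph{regular} if $A$ is positive definite and $f$ is smooth and uniformly convex, with bounded derivatives of every order $\ge2$. A \emph{solution} of \eqref{cell} is a pair $(w,a)$ satisfying the equation almost everywhere, where $w\in C^{1,1}_{\rm loc}(\R^d)$ is convex and coercive and $w(0)=0$. We write
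$$
\sk_k:=\lambda_k-n_k\cdot Dw,\qquad \Oc:=\{\xi:\ \min_k\sk_k(\xi)>0\}.
$$
A probability measure $\varpi$ and finite nonnegative measures $\varpi_k$ on $\R^d$ form a \emph{stationary family} if
\begin{equation}\label{stat}
\int\tfrac12A:D^2\varphi\,d\varpi=\sum_k\int n_k\cdot D\varphi\,d\varpi_k\quad\text{for all }\varphi\in C_c^\infty(\R^d).
\end{equation}
The \emph{cost} of the family is $\int f\,d\varpi+\sum_k\lambda_k\varpi_k(\R^d)$.

\begin{Theorem}[First corrector equation]\label{t.cell}
Let $(A,f)$ be regular.

{\rm(i)} Equation \eqref{cell} has exactly one solution. The function $w-\delta_\Cc$ is bounded, and $\Oc$ is bounded and connected.

{\rm(ii)} Let regular data depend affinely on a parameter $\tau$ in an open subset of $\R^N$. Then $a$ and $w$ are $C^{1,1}_{\rm loc}$ jointly in $(\tau,\xi)$, and the bounds in {\rm(i)} are locally uniform in $\tau$. The derivatives $D_\xi^2w$ and $D_\tau D_\xi w$ are continuous on the open set $\{(\tau,\xi):\xi\in\Oc_\tau\}$.

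{\rm(iii)} The minimal cost of a stationary family is $a$, and it is attained. All minimizers have the same first component $\varpi$. This measure satisfies $\varpi(\Oc)=1$ and is weakly continuous in $\tau$.
\end{Theorem}

Existence of a convex solution and uniqueness of $a$ are already in \cite{pst}, following \cite{hynd1}. The next lemma defines $a$ when $A$ is singular.

\begin{Lemma}\label{l.sing}
Let $A\ge0$ and let $f$ be a positive definite quadratic form. For $\iota>0$, let $(w^\iota,a^\iota)$ be the solution for $(A+\iota I_d,f)$, and let $\hat w^\iota$ be the convolution of $w^\iota$ with an even mollifier of width $\iota^{1/3}$. Then $a^\iota$ decreases to a limit $a$ as $\iota\downarrow0$, and
$$
a^\iota-a\le C_0\iota^{2/3},\qquad f+\tfrac12A:D^2\hat w^\iota\ge a^\iota-C_0\iota^{2/3},
$$
where $C_0$ depends only on $\Cc$ and on a bound for $D^2f$.
\end{Lemma}

\subsection{Assumptions}

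\begin{Assumption}[Market]\label{a1}
As functions of $\log s$, the coefficients $r,\mu,\sigma,\sigma^{-1}$ are smooth and bounded, with bounded derivatives of all orders.
\end{Assumption}

\begin{Assumption}[Utility]\label{a2}
$U$ is smooth on $(0,\infty)$ and $U'>0$. The relative risk aversion $-cU''(c)/U'(c)$ is bounded away from zero. As a function of $\log c$, it is bounded with all its derivatives.
\end{Assumption}

Let $\vartheta:=\sigma^{-1}(\mu-r\1)$. The state price density is given by $dH=-H(r\,dt+\vartheta\cdot dW)$, $H_0=1$.

\begin{Assumption}[Impatience]\label{a3}
There is a constant $C$ such that, for all $s$ and all $q>0$,
$$
\E\int_0^\infty H_t\,I(qe^{\beta t}H_t)\,dt\le C\,I(q).
$$
\end{Assumption}

This says that the Merton investor consumes at least a fixed fraction of wealth. For constant coefficients and power utility, it is the usual condition for $v$ to be finite. In general it holds for all large $\beta$. Indeed, $I(qt)\le I(q)\max(t^{-1/\gamma_1},t^{-1/\gamma_2})$, where $\gamma_1,\gamma_2$ bound the risk aversion, and the moments of $H_t$ grow at most exponentially.

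\subsection{The expansion}

Let $a(\theta)$ be the eigenvalue for the data $(A(\theta),f(\theta,\cdot))$. When $A(\theta)$ is invertible, let $w(\theta,\cdot)$ and $\varpi^\theta$ be given by Theorem \ref{t.cell}. Define
$$
u:=\Rc(ma),\qquad a_1(\theta):=\int\Pc w(\theta,\xi)\,\varpi^\theta(d\xi),\qquad u_1:=\Rc(ma_1).
$$
The function $u$ is the Feynman--Kac solution of the second corrector equation.

\begin{Theorem}\label{t.main}
Let Assumptions \ref{a1}, \ref{a2} and \ref{a3} hold. The following limits, as $\eps\to0$, are locally uniform on $\{(s,x,y):z>0\}$.

{\rm(i)} $(v-v^\eps)/\eps^2\to u$.

{\rm(ii)} If $\inf_\theta\det A(\theta)>0$, then $u_1$ is continuous and
$$
\frac{v-\eps^2u-v^\eps}{\eps^3}\longrightarrow u_1+v_z\,\delta_\Cc(y-\ybf).
$$
The same limit holds if $v^\eps$ is replaced by the expected utility of the strategy of Section \ref{s.strategy}.
\end{Theorem}

The condition in (ii) is the scale-invariant form of the ellipticity assumed in \cite{pst}. Since the limit in (ii) is not constant in $y$ for fixed $(s,z)$, the rate $v^\eps=v-\eps^2u+O(\eps^3)$ cannot be improved.

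\begin{Corollary}\label{c.sym}
In Theorem \ref{t.main}{\rm(ii)}, suppose that $\Cc$ is symmetric about a point $\bar p$. Then $u_1=v_z\,\bar p\cdot\ybf$. In particular, $u_1=0$ for symmetric costs $\lambda^{i,j}=\lambda^{j,i}$. If the permitted transfers are those between cash and each asset, then
$$
v^\eps=v-\eps^2u-\eps^3v_z\sum_{i=1}^d\Big(\frac{\lambda^{i,0}+\lambda^{0,i}}2\,|y^i-\ybf^i|+\frac{\lambda^{i,0}-\lambda^{0,i}}2\,y^i\Big)+o(\eps^3).
$$
\end{Corollary}

\begin{Example}
For constant coefficients and power or logarithmic utility, $\pi^*$ is constant and
$$
\det\Vs(\theta,\pi^*)=(1-\pi^*\cdot\1)\prod_i\pi^{*,i}\,\det\sigma .
$$
Part (i) therefore applies whenever $v$ is finite. Part (ii) applies as soon as no Merton weight, including that of cash, is zero. Short sales and leverage are allowed.
\end{Example}

\begin{Remark}
Ellipticity cannot be dropped from Corollary \ref{c.sym}. In the last example, take $d=1$, $\pi^*=1$ and $\lambda^{0,1}=\lambda^{1,0}=\lambda$, so that $u=0$. Transfers never increase $X+Y/(1+\eps^3\lambda)$, and sales preserve it. Hence $v^\eps(0,z)=v(z/(1+\eps^3\lambda))$, attained by holding only the stock. The coefficient of $-\eps^3$ is $\lambda m$ instead of $0$.

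We do not prove a rate when $A$ degenerates, nor do we prove that the remainder in (ii) is $O(\eps^4)$.
\end{Remark}

\section{Convergence}\label{s.conv}

Throughout this section, $\eps$ is small and the initial position stays in a compact subset of $\{z>0\}$, on which constants may depend. Functions that appear outside an expectation are evaluated at the initial position.

\subsection{Estimates for the Merton problem}

Let $\Bc$ be the class of smooth functions of $\theta$ that are bounded with all their derivatives. Let $\|h\|_{j,p}$ be the supremum of the $W^{j,p}$ norms of $h$ over unit balls.

\begin{Lemma}\label{l.merton}
The function $v$ is finite and smooth, \eqref{merton} holds, $\Ac v=U(\cbf)$ and $\Ac m=(\cbf/z)m$. The entries of
$$
\pi^*,\quad G,\quad G^{-1},\quad \cbf/z,\quad z/\cbf,\quad D_\theta\log m,\quad D_\theta v/m,\quad (v-U(\cbf)/\beta)/m
$$
belong to $\Bc$. If $g$ is bounded and continuous, then $\Rc(mg)$ is continuous and $|\Rc(mg)|\le C\|g\|_\infty m$. Finally, $\Rc$ and $\Ac$ are mutually inverse on $m\Bc$, and
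\begin{equation}\label{res}
\|\Rc(mg)/m\|_{2j,p}\le C_{j,p}\|g\|_{C^{2j}},\qquad g\in\Bc,\quad j\ge0,\quad 1<p<\infty .
\end{equation}
\end{Lemma}

\begin{proof}
We first use the dual variables $(\log s,\ell)$, with $\ell=\log q$. For the moment, let $\beta-\Ac$ and $\Rc$ be the generator and the resolvent of $(\log S_t,\ell+\beta t+\log H_t)$. Its coefficients do not depend on $\ell$. Set $\bar m:=qI(q)$. The derivatives of $\log\bar m$ are bounded, and Assumption \ref{a3} reads $\Rc\bar m\le C\bar m$.

Suppose that $h$ and all its derivatives are $O(\bar m)$. Then $\partial_\ell^j\Rc h=\Rc\partial_\ell^jh=O(\bar m)$, and in the sense of distributions
$$
(\Ac-\partial_\ell^2)\Rc h=h-\Rc\partial_\ell^2h .
$$
The operator on the left is uniformly elliptic. Interior $L^p$ estimates \cite[Chapter 9]{gt} and induction on $j$ give
\begin{equation}\label{res0}
\|\Rc h/\bar m\|_{2j,p}\le C_{j,p}\|h/\bar m\|_{C^{2j}}.
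\end{equation}

Over a time interval of length at most one, the expectation of $\bar m$ changes by a bounded factor. Hence $\Rc\bar m\ge\bar m/C$ and $\sum_{j\ge0}e^{-\beta j}\E\bar m_j\le C\bar m$. All derivatives of positive order of $U\circ I$ are $O(\bar m)$. For $c_t^*:=I(qe^{\beta t}H_t)$, It\^o's formula thus gives $\E|U(c_t^*)-U(c_j^*)|\le C\,\E\bar m_j$ when $j\le t\le j+1$. So $e^{-\beta t}U(c_t^*)$ is integrable, and
$$
\beta\,\Rc(U\circ I)=U\circ I+\Rc\big((\beta-\Ac)(U\circ I)\big),
$$
where \eqref{res0} applies to the last term.

The market is complete, so the martingale method \cite[Chapter 3]{kash} applies. The plan $c^*$ is optimal for the wealth $z=\Rc\bar m/q$, with $v=\Rc(U\circ I)$ and $v_z=q$, and $v_z(S_t,Z_t^*)=qe^{\beta t}H_t$. Thus $m=\Rc\bar m$ and $\cbf/z=\bar m/m$. Moreover, $-\partial_\ell\log z$ is a weighted average of the reciprocal of the risk aversion, so it lies between two positive constants. Since $\log z=\log m-\ell$, the change of variables $(\log s,\ell)\mapsto\theta$ and its inverse have bounded derivatives of every positive order. It identifies $\Ac$ and $\Rc$ with the operators of Section \ref{s.setting}, and matching volatilities gives \eqref{merton}.

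The remaining claims follow from \eqref{res0}, the Sobolev embedding, and the bound $e^{-\beta t}\E m(S_t,Z^*_t)\le e^{-t/C}m$, which results from $\Ac m\ge m/C$.
\end{proof}

\subsection{The utility loss}

Let $\Gc$ be the generator of $(S,X,Y)$ between transfers, with consumption rate $c$, minus $\beta$. Let $\Tc_k$ be $z$ times the derivative in the direction of the transfer $k=(i,j)$. In the variables $(\theta,\pi)$,
\begin{equation}\label{T}
\Tc_k=-n_k\cdot D_\pi+\eps^3\lambda_k\big[(\pi-e_i)\cdot D_\pi-\partial_{\log z}\big].
\end{equation}
We regard each jump of $L$ as traversed continuously, along a path of nondecreasing partial transfers. This path is a segment unless stated otherwise, and integrals against $dL^k$ are taken along it. It\^o's formula then reads
$$
d(e^{-\beta t}\Phi)=e^{-\beta t}\Big(\Gc\Phi\,dt+\sum_k\Tc_k\Phi\,\frac{dL^k}{Z}\Big)+d(\text{continuous local martingale}).
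$$

Set $\chi:=(c-\cbf)/z$ and $\ds:=[U(\cbf)+v_z(c-\cbf)-U(c)]/m$. The risk aversion is bounded below and $\cbf$ is comparable to $z$. Therefore $\ds\ge\min(|\chi|,\chi^2)/C$, and
\begin{equation}\label{chi}
|\chi|\le t+C\ds/t,\qquad 0<t\le1 .
\end{equation}
For a function $h(s,z)$, a direct computation gives
\begin{equation}\label{slow}
\Gc h=-\Ac h+m\,\zeta[h]\cdot\Delta+\tfrac12z^2h_{zz}|\sigma\T\Delta|^2-zh_z\chi,
\end{equation}
where $m\zeta[h]:=(\mu-r\1)zh_z+\sigma\sigma\T(z^2h_{zz}\pi^*+z\mathbf D_sh_z)$. By \eqref{merton}, $\zeta[v]=0$. Hence
\begin{equation}\label{Gv}
\Gc v+U(c)=-m\big(\tfrac12G\Delta\cdot\Delta+\ds\big),\qquad \Tc_kv=-\eps^3\lambda_km .
\end{equation}

We call an admissible strategy \emph{proper} if, almost surely, $Z$ is bounded away from zero on bounded time intervals. For such a strategy, define
$$
\Mb(g):=\E\int_0^\infty e^{-\beta t}mg\,dt,\qquad \Lb_k(g):=\E\int_{[0,\infty)}e^{-\beta t}mg\,\frac{dL^k}Z,
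$$
$$
\Lambda:=\Mb\big(\tfrac12G\Delta\cdot\Delta+\ds\big)+\eps^3\sum_k\lambda_k\Lb_k(1).
$$

\begin{Lemma}\label{l.loss}
A proper strategy satisfies $J\le v-\Lambda$. If $\Lambda<\infty$, then the following hold.

{\rm(a)} $\Mb(1)\le C(m+\Lambda)$.

{\rm(b)} Let $\Phi=m\phi$, where $\phi(\theta,\pi)$ is bounded in $C^2$ and $D_\pi\phi=0$ for large $|\pi|$. Then
\begin{equation}\label{ito}
\Phi+\Mb(\Gc\Phi/m)+\sum_k\Lb_k(\Tc_k\Phi/m)=0 .
\end{equation}

{\rm(c)} If $c=\cbf(S,Z)$, then $J=v-\Lambda$.
\end{Lemma}

\begin{proof}
The process $HZ+\int Hc\,dt$ is a nonnegative supermartingale, and $U(c)\le U(c^*)+qe^{\beta t}H(c-c^*)$. So $e^{-\beta t}U^+(c)$ is integrable. By the same argument, the conditional expected utility collected after a stopping time $\tau$ is at most $e^{-\beta\tau}v(S_\tau,Z_\tau)$. It\^o's formula and \eqref{Gv}, along a localizing sequence, now give $J\le v-\Lambda$.

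By \eqref{slow} and \eqref{chi}, we have $\Gc m/m\le-1/C+C(|\Delta|^2+\ds)$ and $|\Tc_km|\le C\eps^3m$. After localization this gives (a).

Let $N_t:=e^{-\beta t}m(S_t,Z_t)$. By (a), its finite variation part has integrable total variation. The quadratic variation of its martingale part is at most $C\sup_tN_t\int N(1+|\Delta|^2)dt$. After localization, the Burkholder--Davis--Gundy and Young inequalities give $\E\sup_tN_t<\infty$. Therefore any stochastic integral with integrand $O(N(1+|\Delta|))$ is a uniformly integrable martingale. In particular $N$ converges in $L^1$, and its limit is zero by (a).

For $\Phi$ as in (b), the integrand of the martingale part is of this size. Also $|\Gc\Phi|\le Cm(1+|\Delta|^2+\ds)$ and $|\Phi|+|\Tc_k\Phi|\le Cm$. This proves (b).

Since $D_\theta v=O(m)$, the martingale part of $e^{-\beta t}v$ is also uniformly integrable. In case (c), we have $v(S_T,Z_T)\le U^+(c_T)/\beta+Cm$. So $\limsup e^{-\beta T}\E v(S_T,Z_T)\le0$ along some sequence $T\to\infty$. It\^o's formula on $[0,T]$ then gives $J\ge v-\Lambda$.
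\end{proof}

For proper strategies with $\Lambda\le C\eps^2$, part (a) and \eqref{chi} yield
\begin{equation}\label{apriori}
\Mb(1)\le C,\qquad \Mb(|\Delta|^2+\ds)\le C\eps^2,\qquad \Mb(|\chi|)\le C\eps,\qquad \Lb_k(1)\le C/\eps .
\end{equation}

\subsection{Remainder estimate}

Fix $\iota\in[0,1]$ such that $A+\iota I_d$ is uniformly positive definite; for part (ii) of the theorem, $\iota=0$. Until Section \ref{s.end}, the symbols $w,a,\sk_k,\Oc$ refer to the data $(A(\theta)+\iota I_d,f(\theta,\cdot))$, and $u=\Rc(ma)$. Constants other than $C_0$ may depend on $\iota$. By Theorem \ref{t.cell} and Lemma \ref{l.merton}, $a$ is bounded in $C^{1,1}(\R^{d+1})$, and $w$ is bounded in $C^{1,1}(\R^{d+1}\times B_R)$ for every $R$.

Let $a^\eps$ be the convolution of $a$ with an even mollifier of width $\eps^{2/3}$, and let $u^\eps:=\Rc(ma^\eps)$. Then $|a^\eps-a|+|u^\eps-u|/m\le C\eps^{4/3}$. By \eqref{res},
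$$
\|u^\eps/m\|_{2,p}\le C,\qquad \|u^\eps/m\|_{6,p}\le C\eps^{-8/3}.
$$
The Sobolev and Gagliardo--Nirenberg inequalities, with $p=8(d+1)$, give
\begin{equation}\label{ueps}
\|u^\eps/m\|_{C^1}\le C,\qquad \|u^\eps/m\|_{C^{2+j}}\le C\eps^{-2j/3-1/12},\quad j=0,1,2 .
\end{equation}
We absorb the term $\zeta[u^\eps]\cdot\Delta$ of \eqref{slow} by shifting the target. Define
$$
\pi^\eps:=\pi^*-\eps^2G^{-1}\zeta[u^\eps],\qquad \xi:=\frac{\pi-\pi^\eps(\theta)}\eps .
$$
By \eqref{ueps},
\begin{equation}\label{shift}
\|\pi^\eps-\pi^*\|_{C^1}\le C\eps^{5/4},\qquad \|\pi^\eps-\pi^*\|_{C^2}\le C\eps^{1/4}.
\end{equation}

Let $\varphi(\theta,\xi)$ be smooth, bounded in $C^2$, and zero for $|\xi|\ge R$, with bounds that are uniform in $\eps$. We claim that
\begin{equation}\label{fast}
\begin{aligned}
\eps^2\,\Gc(m\varphi)/m&=\tfrac12A:D_\xi^2\varphi+\eps\,\Pc\varphi+O(\eps^{5/4}+\eps|\chi|),\\
\eps\,\Tc_k(m\varphi)/m&=-n_k\cdot D_\xi\varphi+O(\eps^3).
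\end{aligned}
\end{equation}
The second line follows from \eqref{T}. For the first, apply the chain rule on the support of $\varphi$, where $\Delta=O(\eps)$.
\begin{itemize}\itemsep0pt
\item By \eqref{shift}, the volatility of $\eps\xi$ is $\Vs(\theta,\pi^*+\eps\xi)+O(\eps^{5/4})$. This gives the term in $A$ and the first two terms of \eqref{P}.
\item The coefficient of $\eps D_\xi\varphi$ is the value of $\Gc(m\Delta)/m$ at $\Delta=\chi=0$, up to $O(\eps^{1/4}+|\chi|)$. We have $m\Delta=v_zy-v_z\ybf$. At that point $\Gc(v_zy)=0$, because $HS^i$ is a local martingale, and $\Gc(v_z\ybf)=-\Ac(v_z\ybf)$ by \eqref{slow}. So this value is $b$.
\item The terms without $\xi$-derivatives are $O(\eps^2(1+|\chi|))$.
\end{itemize}

\begin{Lemma}\label{l.rem}
Let $\varphi$ be as above. Let $\omega$ be a fixed smooth function on $\R^d$, zero near the origin and constant outside a ball. For every proper strategy with $\Lambda\le C\eps^2$,
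\begin{align*}
\Lambda={}&\eps^2u+\eps^3m\,\omega(\Delta)+\eps^2\Mb\big(f+\tfrac12A:D^2_\xi\varphi-a\big)+\eps^3\Mb(\Pc\varphi)\\
&+\eps^3\sum_k\Lb_k\big(\lambda_k-n_k\cdot(D_\xi\varphi+D\omega(\Delta))\big)+\Mb(\ds)+\mathcal E,
\end{align*}
where $|\mathcal E|\le\frac12\Mb(\ds)+C\eps^{13/4}$.
\end{Lemma}

\begin{proof}
Add \eqref{ito}, with $\Phi=\eps^2u^\eps+\eps^3m\,\omega(\Delta)+\eps^4m\varphi$, to the definition of $\Lambda$. By \eqref{slow}, \eqref{ueps} and the definition of $\pi^\eps$,
$$
\tfrac12G\Delta\cdot\Delta+\eps^2\Gc u^\eps/m=\eps^2\big(f(\theta,\xi)-a\big)+O\big(\eps^{10/3}+\eps^{23/12}|\Delta|^2+\eps^2|\chi|\big).
$$
Since $\omega$ vanishes near $0$, we have $\Gc(m\omega)/m=O(|\Delta|^2+\ds)$. Also,
$$
\eps^2\Tc_ku^\eps/m=O(\eps^5),\qquad \Tc_k(m\omega)/m=-n_k\cdot D\omega+O(\eps^3).
$$
The terms in $\varphi$ are given by \eqref{fast}. By \eqref{chi}, the errors of size $\eps^2|\chi|$ add up to at most $\frac12\ds+C\eps^4$. By \eqref{apriori}, all other errors integrate to $O(\eps^{13/4})$.
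\end{proof}

We now choose $\varphi$. For a large constant $T$, let $\psi$ be smooth, concave and nondecreasing, with $\psi'=1$ on $(-\infty,T]$, $\psi=0$ on $[2T,\infty)$ and $|\psi''|\le C/T$. We take $T$ so large that $w<T-1$ on $\Oc\cup B_2$ and $f\ge a+1$ on $\{w\ge T-1\}$, for all $\theta$. Let $\varphi^\eps$ be the mollification of $\psi(w)$ in $(\theta,\xi)$ at scale $\eps^2$. Define $\hat\varphi^\eps$ in the same way from the function $\hat w^\iota$ of Lemma \ref{l.sing}, with $\hat\varphi^\eps:=\varphi^\eps$ if $\iota=0$.

Both families are bounded in $C^2$ and vanish for large $|\xi|$. They have the following properties:
\begin{align}
&D_\xi\hat\varphi^\eps\in\Cc,\qquad f+\tfrac12A:D_\xi^2\hat\varphi^\eps-a\ge-C_0\iota^{2/3}-C\eps^2&&\text{everywhere},\label{sub}\\
&f+\tfrac12A:D_\xi^2\varphi^\eps-a\le C\eps^2&&\text{where }\min_k\sk_k\ge\eps^{5/4},\label{super}\\
&|D_\xi\varphi^\eps-D_\xi w|\le C\eps^2&&\text{where }w\le T-1.\label{grad}
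\end{align}
Indeed, before the mollification, \eqref{sub} holds almost everywhere without the last term. Where $\psi'=1$ this is \eqref{cell} or Lemma \ref{l.sing}. Elsewhere it follows from convexity and the bound on $\psi''$, if $T$ is large. The mollification creates errors $O(\eps^2)$, since $A$, $f$, $a$ and $D_\xi w$ are Lipschitz on the relevant set. This also gives \eqref{grad}. Finally, $\sk_k$ is Lipschitz in $(\theta,\xi)$, so around a point where $\min_k\sk_k\ge\eps^{5/4}$ the mollifier only sees points with $\xi\in\Oc$. There $f+\frac12A:D^2w-a=-\frac\iota2{\rm Tr}\,D^2w\le0$, which proves \eqref{super}.

\subsection{A nearly optimal strategy}\label{s.strategy}

Put $\rho:=\eps^{5/4}$. The strategy consumes $c=\cbf(S,Z)$ and trades as follows.

\emph{Initial trade.} Make the transfer that attains the minimum in \eqref{delta} for $y-z\pi^\eps$. It leads to a position with $\xi=O(\eps^2)$, and it lowers $z$ by $\eps^3\delta_\Cc(y-\ybf)+O(\eps^4)$.

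\emph{Subsequent trades.} Do not trade while $\min_k\sk_k(\theta,\xi)>\rho$. As soon as $\min_k\sk_k\le\rho$, jump along the flow of the vector field $\sum_k(3\rho-\sk_k)^+\,\Tc_k$, stopped when $\min_k\sk_k=2\rho$.

Transfer $k$ is used only where $\sk_k\le3\rho$, and there $\Tc_kw\le-1/(C\eps)$ by \eqref{T}. So $w$ decreases along the flow, at a rate bounded away from zero. Since $w$ is bounded below, the flow stops, after a total transfer $O(\eps Z)$. In particular $w\le T-1$ at all times, $\xi$ stays bounded, and $Z$ stays positive.

Between two trades, the Lipschitz function $\min_k\sk_k$ must decrease by $\rho$, while $(\theta,\pi)$ is a diffusion with bounded coefficients. Hence, for some $t_\eps>0$, each waiting time exceeds $t_\eps$ with conditional probability at least $\frac12$, and trading times do not accumulate. A position with $z>0$ and bounded $\pi$ is solvent for small $\eps$, since by \eqref{delta} it can be moved to within $O(\eps^3z)$ of the equally weighted portfolio. The strategy is therefore proper.

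In the next statement, $\Lambda$ and $\Mb$ refer to the strategy started after the initial trade.

\begin{Proposition}\label{p.upper}
The strategy satisfies $\Lambda\le\eps^2u+C\eps^3$, and
\begin{equation}\label{upper}
v-J\le\eps^2u+\eps^3\big(v_z\delta_\Cc(y-\ybf)+\Mb(\Pc\varphi^\eps)\big)+C\eps^{13/4}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\Phi:=m(1+\eta\eps^2\varphi^\eps)\ge m/2$, with $\eta>0$ small and fixed. Along the strategy, $\chi=0$ and $\Delta=O(\eps)$. By \eqref{slow}, \eqref{fast} and \eqref{grad}, we have $\Gc\Phi\le-m/C$, and $\Tc_k\Phi\le-\eps m/C$ wherever transfer $k$ is used. It\^o's formula and localization give $\Mb(1)+\eps\sum_k\Lb_k(1)\le C$. Thus $\Lambda\le C\eps^2$.

Now apply Lemma \ref{l.rem} with $\varphi=\varphi^\eps$ and $\omega=0$. Here $\ds=0$. By \eqref{super}, the third term is at most $C\eps^4$. By \eqref{grad}, the trading term is at most $C\eps^3\rho\sum_k\Lb_k(1)\le C\eps^{13/4}$. Hence
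$$
\Lambda\le\eps^2u+\eps^3\Mb(\Pc\varphi^\eps)+C\eps^{13/4}.
$$
The function $\Pc\varphi^\eps$ is bounded, and $u$ is locally Lipschitz by \eqref{ueps}. We conclude by Lemma \ref{l.loss}(c), adding the drop of $v$ caused by the initial trade.
\end{proof}

\subsection{Lower bound on the loss}

Take an admissible strategy with $J\ge v^\eps-\eps^4$. Use the same consumption and transfers from the position $(s,x+\eps^4,y)$. The utility is unchanged, and the extra cash makes the strategy proper. Let $\Lambda$ and $\Mb$ refer to this strategy. By Lemma \ref{l.loss} and Proposition \ref{p.upper},
\begin{equation}\label{nearopt}
\Lambda\le v-v^\eps+C\eps^4\le\eps^2u+C\eps^3 .
\end{equation}

\begin{Proposition}\label{p.lower}
For every $\eta>0$, there is $C_\eta$ such that, for small $\eps$,
\begin{equation}\label{lower}
v-v^\eps\ge\eps^2\big(u-C_0\iota^{2/3}\Mb(1)\big)+\eps^3\big(v_z\delta_\Cc(y-\ybf)-\eta m+\Mb(\Pc\hat\varphi^\eps)\big)-C_\eta\eps^{13/4}.
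\end{equation}
\end{Proposition}

\begin{proof}
Compose a fine mollification of $\delta_\Cc$ with a smooth scalar function that has slope in $[0,1]$, vanishes on $(-\infty,\eta/2]$ and is eventually constant. In this way we obtain $\omega$ as in Lemma \ref{l.rem}, with $D\omega\in\Cc$, and $\omega\ge\delta_\Cc-\eta$ on the bounded set of initial values of $\Delta$. For small $\eps$, the functions $D\omega(\Delta)$ and $D_\xi\hat\varphi^\eps$ have disjoint supports, so their sum lies in $\Cc$. The trading term in Lemma \ref{l.rem} is then nonnegative. The claim follows from \eqref{sub}, \eqref{nearopt} and $m\delta_\Cc(\Delta)=v_z\delta_\Cc(y-\ybf)$.
\end{proof}

\subsection{Averaging}

\begin{Proposition}\label{p.av}
Let $\iota=0$. Consider a sequence $\eps\to0$, initial positions whose slow variables converge to $\theta_0$, and proper strategies with $\Lambda\le\eps^2u(\theta_0)+o(\eps^2)$. Then $\Mb(\Pc\varphi^\eps)\to u_1(\theta_0)$.
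\end{Proposition}

\begin{proof}
We view $\Mb$ and $\eps\Lb_k$ as measures in $(\theta,\xi)$. Let $\Mb^0$ be the finite measure in $\theta$ defined by $\Mb^0(g):=\Rc(mg)(\theta_0)$.

\smallskip\noindent{\bf Step 1:} For $g\in\Bc$, apply \eqref{ito} to $\Rc(mg)$. By \eqref{slow} and \eqref{apriori}, $\Mb(g)=\Rc(mg)+O(\eps)$. So the $\theta$-marginal of $\Mb$ converges weakly to $\Mb^0$. Moreover $\Mb(|\xi|^2)+\eps\Lb_k(1)\le C$. Along a subsequence, $\Mb\to\bar\Mb$ weakly and $\eps\Lb_k\to\bar\Lb_k$ vaguely. By \eqref{shift} and lower semicontinuity,
\begin{equation}\label{lsc}
\bar\Mb(f)+\sum_k\lambda_k\bar\Lb_k(1)\le u(\theta_0)=\Mb^0(a).
\end{equation}
For $\varphi\in C_c^\infty(\R^{d+1}\times\R^d)$, apply \eqref{ito} to $\eps^2m\varphi$. By \eqref{fast} and \eqref{apriori}, in the limit
\begin{equation}\label{limstat}
\bar\Mb\big(\tfrac12A:D_\xi^2\varphi\big)=\sum_k\bar\Lb_k(n_k\cdot D_\xi\varphi).
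\end{equation}

\noindent{\bf Step 2:} Disintegrate $\bar\Mb=\Mb^0(d\theta)\,\tilde\varpi^\theta(d\xi)$. Write $\bar\Lb_k$ as $\Mb^0(d\theta)\,\tilde\varpi_k^\theta(d\xi)$ plus a nonnegative measure whose $\theta$-marginal is singular with respect to $\Mb^0$. In \eqref{limstat}, take products of a function of $\theta$ with a member of a countable dense family of functions of $\xi$, and compare the absolutely continuous parts. It follows that $(\tilde\varpi^\theta,(\tilde\varpi^\theta_k)_k)$ is stationary for $\Mb^0$-almost every $\theta$. Its cost is at least $a(\theta)$, and \eqref{lsc} forces equality almost everywhere. By Theorem \ref{t.cell}(iii), $\tilde\varpi^\theta=\varpi^\theta$.

\smallskip\noindent{\bf Step 3:} The open set $\{(\theta,\xi):\xi\in\Oc_\theta\}$ therefore has full $\bar\Mb$-measure. On it, $\Pc\varphi^\eps\to\Pc w$ locally uniformly, by Theorem \ref{t.cell}(ii). Since $\Pc\varphi^\eps$ is uniformly bounded, we obtain $\Mb(\Pc\varphi^\eps)\to\bar\Mb(\Pc w)=\Mb^0(a_1)=u_1(\theta_0)$. The limit does not depend on the subsequence.
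\end{proof}

\subsection{Proofs of the expansion results}\label{s.end}

\begin{proof}[Proof of Theorem \ref{t.main}]
(i) Fix $\iota>0$ and write $u^\iota:=\Rc(ma^\iota)$. By Lemma \ref{l.loss}(a), the factor $\Mb(1)$ in \eqref{lower} is bounded independently of $\iota$ once $\eps$ is small. So \eqref{upper} and \eqref{lower} give
$$
\limsup_{\eps\to0}\ \sup\big|\eps^{-2}(v-v^\eps)-u^\iota\big|\le C\iota^{2/3},
$$
where the supremum is over the compact set of initial positions and $C$ does not depend on $\iota$. By Lemma \ref{l.sing}, $|u^\iota-u|\le C\iota^{2/3}m$. Let $\iota\to0$.

(ii) Take $\iota=0$. By Theorem \ref{t.cell}, $\Pc w$ is bounded and continuous on $\{\xi\in\Oc_\theta\}$, and $\varpi^\theta$ is weakly continuous and carried by $\Oc_\theta$. So $a_1$ is bounded and continuous, and $u_1$ is continuous. It is thus enough to consider a sequence $\eps\to0$ with converging initial positions. By Proposition \ref{p.upper} and \eqref{nearopt}, Proposition \ref{p.av} applies to the strategies in both \eqref{upper} and \eqref{lower}. Since $J\le v^\eps$ and $\eta$ is arbitrary, both claims follow.
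\end{proof}

\begin{proof}[Proof of Corollary \ref{c.sym}]
If $(w,a)$ solves \eqref{cell} for $(A,f)$, then $(w(-\xi)+2\bar p\cdot\xi,\,a)$ solves it for $(A,f(-\,\cdot))$. Our $f$ is even, so by uniqueness $w-\bar p\cdot\xi$ is even in $\xi$. The same reflection and formula \eqref{danskin} below show that $\varpi^\theta$ is even. As $\Pc$ maps even functions to odd ones, $a_1=b\cdot\bar p$. Thus $u_1=\bar p\cdot\Rc\Ac(v_z\ybf)=v_z\,\bar p\cdot\ybf$. In the last case, $\Cc=\prod_i[-\lambda^{0,i},\lambda^{i,0}]$.
\end{proof}

\section{Wellposedness of the first corrector equation}\label{s.cell}

The notation of this section is independent of the financial model. The constants $c,C>0$ depend on the $n_k$ and $\lambda_k$, and on bounds for $A$, $A^{-1}$, $f(0)$, $Df(0)$, $D^2f$ and $(D^2f)^{-1}$. They do not depend on the parameter $\kappa$ introduced below.

\subsection{A penalized problem}

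Let $\varrho$ be smooth and convex, with $\varrho=0$ on $(-\infty,0]$ and $\varrho''=1$ on $[1,\infty)$. For small $\kappa>0$, set
$$
\Hc(p):=\sum_k\varrho\Big(\frac{n_k\cdot p-\lambda_k}\kappa\Big),\qquad \ell_k(p):=\frac1\kappa\,\varrho'\Big(\frac{n_k\cdot p-\lambda_k}\kappa\Big)\ge0 .
$$
Then $\Hc=0$ on $\Cc$, and
\begin{equation}\label{H}
\Hc(p)\ge c|p|^2-C,\qquad \Hc'=\sum_k\ell_kn_k,\qquad p\cdot\Hc'-\Hc\ge\sum_k\lambda_k\ell_k .
\end{equation}
The Legendre transform of $\Hc$ satisfies $0\le\Hc^*(\zeta)\le C(1+|\zeta|^2)$. Define
$$
\Psi(\xi):=\inf_\zeta\E\int_0^\infty e^{-\kappa t}\big(f(X_t)+\Hc^*(\zeta_t)\big)dt,\qquad X_t=\xi+A^{1/2}W_t-\int_0^t\zeta .
$$
This function is convex. Using the same control from $\xi$ and $\xi\pm h$ shows that $D^2\Psi\le C/\kappa$. The feedback $\zeta=X$ gives
\begin{equation}\label{Psi}
-C\le\kappa\Psi\le C(1+\kappa|\xi|^2).
\end{equation}
By dynamic programming \cite{fs}, $\Psi$ is a viscosity solution of
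\begin{equation}\label{pen}
\kappa\Psi-\tfrac12A:D^2\Psi+\Hc(D\Psi)=f .
\end{equation}
Being $C^{1,1}$, it solves the equation almost everywhere. By interior elliptic estimates it is \emph{tame}, by which we mean smooth with all derivatives of polynomial growth. The linearized operator is
$$
\Lc:=\tfrac12A:D^2-\Hc'(D\Psi)\cdot D .
$$

\begin{Lemma}\label{l.lyap}
For small $\kappa$, the function $\Psi$ has a minimizer $\xi_0$ with $|\xi_0|\le C$. Set $V:=1+\Psi-\Psi(\xi_0)$.

{\rm(a)} $c(1+|\xi|)\le V\le C(1+|\xi|^2)$, and $\Lc V^n\le C_n-c_nV^n$ for all $n\ge1$.

{\rm(b)} There is $r_0>0$, independent of $\kappa$, such that $\Lc=\frac12A:D^2$ and $cI_d\le D^2\Psi\le CI_d$ on $B_{2r_0}(\xi_0)$.

{\rm(c)} If $h$ is tame and $\Lc h\ge-V^2$, then $h\le\sup_{B_r(\xi_0)}h+C_rV^2$ for every $r\in(0,r_0]$.
\end{Lemma}

\begin{proof}
(a) By convexity, \eqref{Psi} and \eqref{pen}, we have $\Hc(D\Psi)\ge c|\xi|^2-C$. So outside a fixed ball $B_R$, we have $D\Psi\notin\Cc$ and in particular $|D\Psi|\ge c$. As $\Psi$ is bounded below, its gradient descent from any point must reach $\bar B_R$. This gives the minimizer and the lower bound on $V$.

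Next, $c|D\Psi|^2\le C(1+|\xi|^2)+\frac12A:D^2\Psi$. Multiply by the square of a cutoff function and integrate by parts. For $t\ge1$, the mean of $|D\Psi|^2$ over $B_{2t}$ is then at most $Ct^2$. For a convex function, the supremum of the gradient on $B_t$ is controlled by its mean on $B_{2t}$. Hence $|DV|\le C(1+|\xi|)$, which gives the upper bound on $V$. By \eqref{H} and \eqref{pen},
\begin{equation}\label{LV}
\Lc V\le\kappa\Psi-f-\sum_k\lambda_k\ell_k(D\Psi)\le C-c|\xi|^2 .
\end{equation}
Therefore $\Lc V^n\le nV^{n-1}(C-c|\xi|^2)+C_nV^{n-2}(1+|\xi|^2)$, and (a) follows.

(b) Where $D\Psi\in\Cc$, we have $|\xi|\le R$ and $\frac12A:D^2\Psi=\kappa\Psi-f\le C$, so that $0\le D^2\Psi\le CI_d$. Since $D\Psi(\xi_0)=0\in\inte\Cc$, it follows that $D\Psi\in\inte\Cc$ on a ball $B_{3r_0}(\xi_0)$ of fixed radius. There, for a unit vector $e$ and small $\kappa$,
$$
\tfrac12A:D^2\Psi_{ee}=\kappa\Psi_{ee}-f_{ee}\le-c,\qquad \Psi_{ee}\ge0 .
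$$
The maximum principle gives $\Psi_{ee}\ge c(9r_0^2-|\xi-\xi_0|^2)$.

(c) By (b) and convexity, $|DV|\ge cr$ outside $B_r(\xi_0)$. For $K$ large, depending on $r$, we have there
$$
\Lc(-e^{-KV})=Ke^{-KV}\big(\Lc V-\tfrac K2A\,DV\cdot DV\big)\le-e^{-KV}.
$$
By (a), for suitable constants $K_1,K_2$ depending on $n$ and $r$, the function $\Gamma_n:=K_1V^n-K_2e^{-KV}$ satisfies $\Lc\Gamma_n\le-V^n$ outside $B_r(\xi_0)$. For large $n$ and any $t>0$, the function $h-\Gamma_2-t\Gamma_n$ tends to $-\infty$ at infinity and is a strict subsolution outside this ball. So it attains its maximum in the closed ball. Let $t\to0$.
\end{proof}

Let $X$ now be the diffusion with generator $\Lc$. By (a), $\sup_t\E_\xi V^n(X_t)\le C_nV^n(\xi)$. Hence, for tame $h$,
\begin{equation}\label{dynkin}
h(\xi)=\E_\xi\int_0^\infty e^{-\kappa t}(\kappa h-\Lc h)(X_t)\,dt .
\end{equation}

\begin{Lemma}\label{l.poisson}
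Let $h$ and $\Xi$ be tame, with $0\le\Xi\le V^2$ and $|\kappa h-\Lc h|\le\Lc\Xi+V^2$. Then $|\kappa h|+|h-h(\xi_0)|\le CV^2$.
\end{Lemma}

\begin{proof}
Applying \eqref{dynkin} to $h$ and $\Xi$, we get
$$
|h|\le\E\int_0^\infty e^{-\kappa t}(\kappa\Xi+V^2)(X_t)\,dt\le CV^2/\kappa .
$$
Thus $\Lc(\Xi\pm h)\ge-CV^2$, and Lemma \ref{l.lyap}(c) gives
\begin{equation}\label{osc}
\pm h\le\sup_{B_r(\xi_0)}(\pm h)+C_rV^2 .
\end{equation}
Let $M$ be the oscillation of $h$ on $B_{2r_0}(\xi_0)$. Let $h_0$ solve $A:D^2h_0=0$ in this ball, with boundary values $h$. The maximum principle, applied to $\Xi\pm(h-h_0)$, gives $|h-h_0|\le C$. By the gradient estimate for $h_0$, we have $\osc_{B_r(\xi_0)}h\le CrM+C$. With \eqref{osc}, this yields $M\le CrM+C_r$. Choosing $r$ small gives $M\le C$, and \eqref{osc} concludes the proof.
\end{proof}

\subsection{Dependence on the data}

Consider the data $(A+\tau\dot A,f+\tau\dot f)$, where $\dot f$ has bounded derivatives of every order $\ge2$. Dots denote derivatives in $\tau$, and constants may now depend on $(\dot A,\dot f)$.

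For fixed $\kappa$, the derivatives $\dot\Psi$ and $\ddot\Psi$ exist and are tame. Indeed, since $\Hc$ is convex, $h:=\Psi_\tau-\Psi_0$ satisfies
$$
(\kappa-\Lc_0)h\le C_\kappa|\tau|(1+|\xi|^2),\qquad (\kappa-\Lc_\tau)h\ge-C_\kappa|\tau|(1+|\xi|^2).
$$
By \eqref{dynkin}, $h/\tau$ has a polynomial bound that is uniform in $\tau$. It solves a linear equation with tame coefficients, so by interior Schauder estimates the same is true of its derivatives. Any limit as $\tau\to0$ is a tame solution of the differentiated equation, and is unique by \eqref{dynkin}. The same argument, applied to the linear equation for $\dot\Psi$, gives $\ddot\Psi$.

The point of the next result is that its bounds are uniform in $\kappa$.

\begin{Proposition}\label{p.bern}
We have
$$
|D^2\Psi|+|D\dot\Psi|+|\kappa\dot\Psi|+|\kappa\ddot\Psi|+|\dot\Psi-\dot\Psi(\xi_0)|+|\ddot\Psi-\ddot\Psi(\xi_0)|\le CV^2 .
$$
\end{Proposition}

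\begin{proof}
Put $P:=D^2\Psi\ge0$, $q:=D\dot\Psi$ and $g:=\dot f+\frac12\dot A:P$, and write $\Hc''$ for $\Hc''(D\Psi)\ge0$. Differentiating \eqref{pen}, we find
\begin{align}
\Lc P&=\kappa P+P\Hc''P-D^2f,& \Lc q&=\kappa q+P\Hc''q-Dg,\label{ric}\\
\kappa\dot\Psi-\Lc\dot\Psi&=g,& \kappa\ddot\Psi-\Lc\ddot\Psi&=\dot A:Dq-\Hc''q\cdot q .\label{dots}
\end{align}

\noindent{\bf Step 1:} We have $\Lc P_{ee}\ge-C$, so Lemma \ref{l.lyap} gives $|P|\le CV^2$. Then $|g|\le CV^2$, and Lemma \ref{l.poisson} with $\Xi=0$ gives the bounds on $\kappa\dot\Psi$ and $\dot\Psi-\dot\Psi(\xi_0)$. By Lemma \ref{l.lyap}(b) and the interior gradient estimate, $|q|\le C$ on $B_{r_0}(\xi_0)$. Also, since ${\rm Tr}[P\,P\Hc''P]\ge0$,
\begin{equation}\label{P2}
\Lc|P|^2\ge c|DP|^2-CV^2 .
\end{equation}

\noindent{\bf Step 2:} For fixed $\kappa$ the matrix $\Hc''$ is bounded. Choose $\delta\in(0,1]$, depending on $\kappa$, such that $\delta^2\Hc''\le\frac12D^2f$. Define the tame functions
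$$
P_\delta:=P+\delta I_d,\qquad y:=P_\delta^{-1}q,\qquad F:=q\cdot P_\delta^{-1}q\ge0 .
$$
Let $\partial_1,\dots,\partial_d$ be the derivatives along the columns of $A^{1/2}$. The chain rule gives
$$
\Lc F=2y\cdot\Lc q-y\cdot(\Lc P)y+Q,\qquad Q:=\sum_j\big|P_\delta^{-1/2}(\partial_jq-\partial_jP\,y)\big|^2 .
$$
Insert \eqref{ric}. The terms in $\kappa$ add up to $\kappa(2y\cdot q-Py\cdot y)\ge0$. Since $Py=q-\delta y$, the terms in $\Hc''$ add up to
$$
2\,\Hc''q\cdot Py-\Hc''Py\cdot Py=\Hc''q\cdot q-\delta^2\Hc''y\cdot y .
$$
The remaining terms are $D^2f\,y\cdot y-2y\cdot Dg+Q$. Since $|Dg|^2\le C(V^2+|DP|^2)$, we obtain
$$
\Lc F\ge\Hc''q\cdot q+Q+c|y|^2-C(V^2+|DP|^2).
$$
On the other hand, with the same constant $c$,
$$
|Dq|\le C(|P_\delta|Q)^{1/2}+C|DP||y|\le Q+c|y|^2+C(V^2+|DP|^2).
$$
By \eqref{P2}, for a large fixed $K$, the function $\Xi:=F+K|P|^2$ therefore satisfies
\begin{equation}\label{bern}
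\Lc\Xi\ge\Hc''q\cdot q+|Dq|-CV^2 .
\end{equation}

\noindent{\bf Step 3:} On $B_{r_0}(\xi_0)$ we have $cI_d\le P\le CI_d$ and $|q|\le C$, so $\Xi\le C$ there. By \eqref{bern} and Lemma \ref{l.lyap}(c), $\Xi\le CV^2$ everywhere. Hence $|q|^2\le|P_\delta|F\le CV^4$. Finally, \eqref{dots} and \eqref{bern} give
$$
|\kappa\ddot\Psi-\Lc\ddot\Psi|\le C\,\Lc\Xi+CV^2,
$$
and Lemma \ref{l.poisson} yields the bounds on $\ddot\Psi$.
\end{proof}

\subsection{Existence, uniqueness and the stationary measure}

\begin{proof}[Proof of Theorem \ref{t.cell}]
{\bf Step 1: existence.} Consider an affine family of regular data. By Proposition \ref{p.bern}, the functions $\Psi-\Psi(0)$ and $\kappa\Psi(0)$ have locally bounded first and second derivatives along every line in $(\tau,\xi)$, uniformly in $\kappa$. So they are bounded in $C^{1,1}_{\rm loc}$. Along a sequence $\kappa\to0$, they converge in $C^1_{\rm loc}$ to jointly $C^{1,1}_{\rm loc}$ functions $w$ and $a$.

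The function $w$ is convex, and it is coercive by Lemma \ref{l.lyap}(a). By \eqref{pen}, $\Hc(D\Psi)$ is locally bounded, so $Dw\in\Cc$. Since $\Hc\ge0$, the residual $\mathsf r:=f+\frac12A:D^2w-a$ is nonnegative almost everywhere. On compact subsets of $\Oc$, $\Hc(D\Psi)$ eventually vanishes, so $\mathsf r=0$ on $\Oc$. Thus $(w,a)$ is a solution.

\smallskip\noindent{\bf Step 2: properties of any solution.} The set $\Oc$ contains the minimizer of $w$, and it is bounded because $f\le a$ on it. In $\Oc$ the function $w$ is smooth, with $w_{ee}\ge0$ and $A:D^2w_{ee}<0$. Hence $D^2w>0$ there. With convexity, this shows that $Dw$ is a diffeomorphism from $\Oc$ onto an open subset of $\inte\Cc$. This subset is relatively closed because $\Oc$ is bounded, so it equals $\inte\Cc$. Therefore $\Oc$ is connected, the Legendre transform $w^*$ is bounded on $\inte\Cc$, and $w-\delta_\Cc$ is bounded. The bounds depend only on the size of $\Oc$.

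The eigenvalue is unique, by the comparison argument of \cite{hynd1,pst}. Let $(w,a)$ and $(\tilde w,\tilde a)$ be solutions, let $w_\delta$ and $f_\delta$ be mollifications, and let $0<t<1$. The function $tw_\delta-\tilde w$ attains its maximum, at a point where $D\tilde w=tDw_\delta\in\inte\Cc$. This point lies in the bounded set $\tilde\Oc$, and there $t(a-f_\delta)\le\tilde a-f$. Letting $\delta\to0$ and $t\to1$ gives $a\le\tilde a$, and equality follows by symmetry.

\smallskip\noindent{\bf Step 3: the minimal cost.} Take a stationary family. For $g\in C_c^\infty$ and $p>d$, the decaying solution of $\varphi-\frac12A:D^2\varphi=g$ satisfies $\|\varphi\|_{C^1}\le C\|g\|_{L^p}$. Using it in \eqref{stat} shows that $\varpi$ is absolutely continuous. By mollification and cutoff, \eqref{stat} then extends to every Lipschitz $\varphi\in C^{1,1}_{\rm loc}$ for which $A:D^2\varphi$ is bounded below $\varpi$-almost everywhere. Taking for $\varphi$ any solution $w$, we obtain
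\begin{equation}\label{slack}
\text{cost}=a+\int\mathsf r\,d\varpi+\sum_k\int\sk_k\,d\varpi_k\ge a .
\end{equation}

Conversely, by Lemma \ref{l.lyap}(a), $\Lc$ has an invariant probability $\varpi^\kappa$, with moments bounded uniformly in $\kappa$. By \eqref{H}, it forms a stationary family with the measures $\ell_k(D\Psi)\varpi^\kappa$. Integrating \eqref{LV} shows that the cost of this family is at most $\int\kappa\Psi\,d\varpi^\kappa\le\kappa\Psi(0)+C\kappa$. Any vague limit is stationary and has cost at most $a$. So the minimum is $a$. For every minimizer and every solution, \eqref{slack} gives
\begin{equation}\label{cs}
\mathsf r=0\quad\varpi\text{-a.e.},\qquad \sk_k=0\quad\varpi_k\text{-a.e.}
\end{equation}

\noindent{\bf Step 4: $\varpi(\Oc)=1$ for a minimizer.} Let $F_k:=\{\sk_k=0\}$ and $t>0$. By convexity and $Dw\in\Cc$, we have $w(\xi+tn_k)-w(\xi)=t\lambda_k$ on $F_k$. The Hessian of a $C^{1,1}$ function vanishes almost everywhere on a level set. So $D^2w(\xi+tn_k)=D^2w(\xi)$ for almost every $\xi\in F_k$.

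Suppose that $E:=F_k\cap\{\mathsf r=0\}$ has positive Lebesgue measure. For small $t$, so does $E\cap(E-tn_k)\cap(E-2tn_k)$. At almost every point of this set, $f(\xi)=f(\xi+tn_k)=f(\xi+2tn_k)$, which contradicts strict convexity. Thus $E$ is a null set. By \eqref{cs} and absolute continuity, $\varpi(F_k)=0$ for all $k$.

\smallskip\noindent{\bf Step 5: uniqueness of $w$.} By \eqref{cs}, $\varpi_k(\Oc)=0$. So the density of $\varpi$ is a nonnegative solution of $A:D^2\varpi=0$ in the connected set $\Oc$. It is not zero, hence it is positive there.

Let $\tilde w$ be another solution. The function $h:=\tilde w-w$ is bounded and Lipschitz. By \eqref{cs} for both solutions, $A:D^2h=0$ holds $\varpi$-almost everywhere, and $n_k\cdot Dh=0$ holds $\varpi_k$-almost everywhere. Taking $\varphi=h^2$ in \eqref{stat} gives $\int A\,Dh\cdot Dh\,d\varpi=0$. So $h$ is constant on $\Oc$. Then $w^*-\tilde w^*$ is constant on $Dw(\Oc)=\inte\Cc$. Hence $h$ is constant, and $h(0)=0$. This proves (i).

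\smallskip\noindent{\bf Step 6: conclusion.} By uniqueness, the solutions coincide with the jointly $C^{1,1}_{\rm loc}$ family of Step 1. In $\Oc_\tau$ we have
$$
\tfrac12A:D^2w=a-f,\qquad \tfrac12A:D^2\dot w=\dot a-\dot f-\tfrac12\dot A:D^2w .
$$
The functions $w$ and $\dot w$ are jointly continuous. By interior estimates, so are their $\xi$-derivatives on $\{\xi\in\Oc_\tau\}$. This proves (ii).

Finally, let $g\in C_c^\infty$. For small $|t|$ the data $(A,f+tg)$ are regular. By Step 3, every minimizer satisfies $a(A,f+tg)\le a(A,f)+t\int g\,d\varpi$. The left side is differentiable in $t$ by (ii), so
\begin{equation}\label{danskin}
\int g\,d\varpi=\frac{d}{dt}\,a(A,f+tg)\Big|_{t=0}.
\end{equation}
This determines $\varpi$. Applying (ii) with the parameter $(\tau,t)$ shows that $\varpi$ is continuous in $\tau$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.sing}]
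Let $0<\iota'<\iota$. By convexity, $f+\frac12(A+\iota I_d):D^2w^{\iota'}\ge a^{\iota'}$. Integrate this against a minimizer for $A+\iota I_d$. By \eqref{stat} and $Dw^{\iota'}\in\Cc$, we get $a^\iota\ge a^{\iota'}$.

Next, $D\hat w^\iota\in\Cc$ and $0\le D^2\hat w^\iota\le C\iota^{-1/3}I_d$, where $C$ depends only on $\Cc$. The mollification changes the quadratic form $f$ by $O(\iota^{2/3})$. Hence
$$
f+\tfrac12A:D^2\hat w^\iota\ge a^\iota-C_0\iota^{2/3}.
$$
This remains true with $A+\iota'I_d$ in place of $A$. Integrating against a minimizer for $A+\iota'I_d$ gives $a^{\iota'}\ge a^\iota-C_0\iota^{2/3}$. Let $\iota'\to0$.
\end{proof}

\end{document}
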